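\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[Theorem]{}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{defA}{Definitions A}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Arf}{\mathrm{ARF}}
\newcommand{\Top}{\mathrm{Top}}

\title{The range of the antisimple obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed $r$-manifold with no cohomology in degrees $k,\dots,r-k$, for any local coefficients, has an
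\emph{antisimple obstruction} $w_k\in\tilde K_0(\Z\pi)$. Hausmann asked which classes occur for manifolds
referred to a complex $Y$ with a stable bundle $\eta$. He proved that a self-dual class $\cP$ occurs if its
image $\delta(\cP)\in L^h_r(\pi)$ is zero. We solve the problem for all $r\geq 2k\geq 6$: the classes which occur
are the self-dual ones for which $\delta(\cP)$ is a value of a generalized Kervaire invariant
$\Omega_r(Y,\eta)\to L^h_r(\pi)$. For $k=3$ and orientable manifolds, the converse of Hausmann's theorem holds
for all finite groups if and only if $r\neq 8,16,32,64,128$. We also treat topological and PL manifolds with no
reference map, by means of the assembly map.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Fix integers $k\geq 3$ and $r\geq 2k$. This paper is about the following notions, due to Hausmann \cite{Ha}.

\begin{defA}
Let $M$ be a closed connected $r$-manifold.
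\begin{itemize}
\item[(1)] $M$ is \emph{cohomology $k$-antisimple} if $H^j(M;R)=0$ for $k\leq j\leq r-k$ and every
$\Z\pi_1(M)$-module $R$. The same term applies to Poincar\'e complexes.
\item[(2)] Let $\eta$ be a stable vector bundle over a finite connected complex $Y$ of dimension $\leq k-1$.
If $M$ is smooth, it is \emph{$(Y,\eta)$-referred} when it comes with a $(k-1)$-connected map $g\colon M\to Y$
such that $g^*\eta$ is its stable normal bundle (see \ref{refmaps}).
\end{itemize}
\end{defA}

A cohomology $k$-antisimple manifold with fundamental group $\pi$ has an \emph{antisimple obstruction}
$w_k(M)\in\tilde K_0(\Z\pi)$. For smooth $M$ and $k\geq4$, it vanishes exactly when $M$ has a handle
decomposition in which the indices $k,\dots,r-k$ do not appear \cite{Ha} (for $k=3$, see Remark~\ref{D2}).
It is \emph{$r$-self-dual}, that is, a solution of $\cP=(-1)^{r+1}\cP^*$. Through Ranicki's exact sequence, any
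such class determines an element $\delta(\cP)$ of the surgery group $L^h_r(\pi,\omega)$, where $\omega$ is the
orientation character.

Problem~3.23 of \cite{Ha} asks which classes are the obstructions of $(Y,\eta)$-referred manifolds. The
realization theorem of that paper, Theorem~3.27, is a partial answer: it suffices that $\cP$ be $r$-self-dual
and that $\delta(\cP)=0$. We know of no later progress, and of no class with $\delta(\cP)\neq 0$ for which the
question had been decided.

Section~\ref{Sref} contains the full answer. We define a homomorphism
$\Theta\colon\Omega_r(Y,\eta)\to L^h_r(\pi,\omega)$ on the normal bordism group, and prove
(Theorem~\ref{main}) that \emph{a bordism class $\beta$ contains a referred cohomology $k$-antisimple manifold
with obstruction $\cP$ if and only if}
\[
\cP=(-1)^{r+1}\cP^*\qquad\text{\emph{and}}\qquad \delta(\cP)=\Theta(\beta).
\]
There is no restriction on $\pi$ or $\eta$. Hausmann's theorem follows from the ``if'' part with $\beta=0$.

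In Section~\ref{Sunref} we drop the reference map and consider all oriented topological manifolds. If
$r\geq 3k-2$, or if $\pi$ has no $2$-torsion, then $\delta(w_k(M))$ lies in the image of the assembly map.
Conversely, a self-dual class $\cP$ occurs if $\delta(\cP)$ is assembled from the $(k-1)$-skeleton of $B\pi$
(Theorem~\ref{unref}). We do not know whether these two conditions agree in general. For finite groups they do
as soon as $k\geq5$.

Section~\ref{Sfin} evaluates the criteria for finite groups. For $k=3$ and $\eta$ orientable, the condition
$\delta(\cP)=0$ is necessary in Hausmann's problem unless
\[
r\in\{8,\,16,\,32,\,64,\,128\},
\]
and in each of these five dimensions it is not necessary for $\pi=\Z_2\times\Z_4$ (Theorem~\ref{five}). We
also find self-dual classes which occur for Poincar\'e complexes but for no closed manifold.

Several ingredients come from earlier work. The Poincar\'e complexes of Proposition~\ref{model} are a variant of
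those of \cite[Proposition~3.25]{Ha}, which rest on the method of Pedersen and Ranicki \cite{PR}. Truncating the
chain complex of an antisimple manifold to obtain an algebraic null-cobordism is the idea behind Weinberger's
higher $\rho$-invariant \cite{Wb}. Formulae for surgery obstructions in terms of projective classes of torsion
kernels appear in \cite{MR}. The map $\Theta$ is a form of the surgery obstruction for tangential normal maps
\cite{MTW}. The examples rely on the calculations of \cite{HMTW,HU}, on an example of Morgan and Pardon, and on
the solution of the Kervaire invariant problem.

\section{Complexes with a gap}

\subsection{Preliminaries}

\begin{para}\label{chains}\emph{Chain complexes.}
Let $\pi$ be a finitely presented group and $\omega\colon\pi\to\{\pm1\}$ a homomorphism. We give
$\Lambda=\Z\pi$ the involution $g\mapsto\omega(g)g^{-1}$. A \emph{projective complex} is a bounded complex $C$
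of finitely generated projective $\Lambda$-modules. Its class $[C]=\sum(-1)^j[C_j]\in\tilde K_0(\Lambda)$
vanishes if and only if $C$ is chain equivalent to a finite free complex. One has $[C^{r-*}]=(-1)^r[C]^*$.

Call a projective complex \emph{low} if it is concentrated in degrees $\leq k-1$, and \emph{high} if it is
concentrated in degrees $\geq r-k+1$. The duality $C\mapsto C^{r-*}$ exchanges the two kinds. A
\emph{splitting} of a complex $C$ is a chain equivalence $C\simeq D\oplus E$ with $D$ low and $E$ high. All
chain maps between a low and a high complex are zero. Hence a chain equivalence $D\oplus E\to D'\oplus E'$
between two such sums is the sum of chain equivalences $D\to D'$ and $E\to E'$.
\end{para}

\begin{para}\label{ranicki}\emph{Ranicki's exact sequence.}
The groups $L^h_r(\pi,\omega)$ and $L^p_r(\pi,\omega)$ are the cobordism groups of free, respectively
projective, $r$-dimensional quadratic Poincar\'e complexes. By \cite[\S9]{R1} there is a natural exact sequence
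\[
L^p_{r+1}(\pi,\omega)\to\hat H^{r+1}(\Z_2;\tilde K_0(\Lambda))\xrightarrow{\ \delta\ }
L^h_r(\pi,\omega)\to L^p_r(\pi,\omega).
\]
The Tate group consists of the $r$-self-dual classes modulo those of the form
$\mathcal Q+(-1)^{r+1}\mathcal Q^*$, and it is annihilated by $2$. We write $\delta(\cP)$ for the image of the
Tate class of $\cP$. The map $\delta$ has the following description: if a free quadratic Poincar\'e complex
$(C,\psi)$ is the boundary of a projective quadratic Poincar\'e pair $C\to E$, then its class in
$L^h_r(\pi,\omega)$ is $\delta([E])$.
\end{para}

\begin{para}\label{kernels}\emph{Surgery obstructions.}
Let $f\colon X'\to X$ be a degree one normal map of finite Poincar\'e complexes of dimension $r$, with
$\pi_1(X)=\pi$. The source may be disconnected, and $\tilde X'$ denotes the induced $\pi$-cover. By
\cite[\S4]{R2}, $f$ has a \emph{quadratic kernel}. This is a free quadratic Poincar\'e complex whose underlying
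chain complex is the homotopy fibre of $f_*\colon C(\tilde X')\to C(\tilde X)$. Its class
$\sigma(f)\in L^h_r(\pi,\omega)$ satisfies the composition formula
\begin{equation}\label{comp}
\sigma(f\circ f')=\sigma(f)+\sigma(f'),
\end{equation}
where all kernels are taken over $\Z\pi$. If $X'$ is a manifold, $\sigma(f)$ is Wall's obstruction
\cite[\S7]{R2}. Since $r\geq5$, it then vanishes if and only if $f$ is normally bordant to a homotopy
equivalence \cite{W2}.
\end{para}

\subsection{The surgery class of a complex with a gap}

Let $X$ be a finite connected Poincar\'e complex of dimension $r$. Write $C_j$, $Z_j$ and $B_j$ for the
cellular chains, cycles and boundaries of $\tilde X$. By \cite[Lemma~2.7]{Ha}, $H^j(X;R)$ vanishes for all $R$
if and only if $B_{j-1}$ is a direct summand of $C_{j-1}$ and $Z_j=B_j$. When $X$ is cohomology $k$-antisimple,
its obstruction is $w_k(X)=(-1)^k[B_{k-1}]$.

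\begin{Lemma}\label{split}
$X$ is cohomology $k$-antisimple if and only if $C(\tilde X)$ has a splitting $D\oplus E$. In that case
$w_k(X)=[D]$.
\end{Lemma}

\begin{proof}
A splitting clearly forces the cohomology to vanish in degrees $k,\dots,r-k$. Conversely, suppose that it
vanishes. By the criterion above, $B_j$ is projective for $k-1\leq j<r-k$. So is $B_{r-k}=Z_{r-k}$, the kernel of
the surjection $C_{r-k}\to B_{r-k-1}$. Write $C_{k-1}=T\oplus B_{k-1}$. Then $C(\tilde X)$ is the direct sum of
\[
D=(T\to C_{k-2}\to\dots\to C_0),\qquad E=(\dots\to C_{r-k+2}\to Z_{r-k+1}),
\]
and the contractible complexes $B_j\xrightarrow{=}B_j$ for $k-1\leq j\leq r-k$. We get
$[D]=(-1)^{k-1}[T]=w_k(X)$. By \ref{chains}, the class $[D]$ is the same for every splitting.
\end{proof}

\begin{Lemma}\label{gap}
Let $C=D\oplus E$ with $D$ low, $E$ high and $[C]=0$.
\begin{itemize}
\item[(a)] A chain equivalence $C^{r-*}\to C$ is the sum of chain equivalences $E^{r-*}\to D$ and
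$D^{r-*}\to E$. If there is one, then $[D]$ is $r$-self-dual.
\item[(b)] For every $r$-dimensional quadratic Poincar\'e structure $\psi$ on $C$, the class of $(C,\psi)$ in
$L^h_r(\pi,\omega)$ is $\delta([D])$.
\end{itemize}
\end{Lemma}

\begin{proof}
The first assertion of (a) is a case of \ref{chains}. It gives $0=[C]=[D]+(-1)^r[D]^*$.

For (b), let $p\colon C\to E$ be the projection. The components $\psi_s$, $s\geq0$, lie in
$(C\otimes_\Lambda C)_{r-s}$. The complex $E\otimes_\Lambda E$ is zero below degree $2(r-k+1)\geq r+2$, so
$(p\otimes p)\psi_s=0$ for all $s$. Thus $(p\colon C\to E,(0,\psi))$ is a quadratic pair of dimension $r+1$.
The mapping cone of $p$ is equivalent to the suspension of $D$. Under this equivalence, the duality map of the
pair is, up to sign, the suspension of the component $E^{r-*}\to D$ of the duality map of $(C,\psi)$. By (a) the
pair is Poincar\'e. By \ref{ranicki}, the class of $(C,\psi)$ is $\delta([E])=\delta(-[D])=\delta([D])$.
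\end{proof}

\begin{Remark}\label{D2}
In \cite{Ha}, the vanishing of $w_k$ is stated to suffice for removing cells or handles when $k=3$ as well. For
cells, this would give a positive answer to Wall's $D(2)$ problem, to which counterexamples have now been
announced \cite{OAI,Iv}. That implication is not used here, and all our results include the case $k=3$.
\end{Remark}

\section{Referred manifolds}\label{Sref}

\subsection{Preliminaries}

In this section manifolds are smooth, $Y$ is a finite connected complex of dimension $\leq k-1$, and $\eta$ is
a stable vector bundle over $Y$. We put $(\pi,\omega)=(\pi_1(Y),w_1(\eta))$ and $I=[0,1]$. Fundamental groups
are identified with $\pi$ through the given maps to $Y$.

\begin{para}\label{refmaps}\emph{$\eta$-manifolds and reference maps.}
An \emph{$\eta$-manifold} is a compact manifold $W$ with a map $g\colon W\to Y$ covered by a stable bundle map
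$\nu_W\to\eta$. The bordism group of closed $\eta$-manifolds of dimension $r$ is $\Omega_r(Y,\eta)$, the $r$-th
homotopy group of the Thom spectrum of $\eta$. An $\eta$-manifold is \emph{referred} if $g$ is
$(k-1)$-connected. Any $(k-1)$-connected map to $Y$ has a homotopy section, because $\dim Y\leq k-1$.

The definition printed in \cite[2.4]{Ha} asks for $g$ to be $k$-connected. Taken literally, this would force
$w_k(W)=w_k(Y)=0$ by \cite[Lemma~2.11]{Ha}. The reference maps constructed in that paper are $(k-1)$-connected,
and we read the definition accordingly.
\end{para}

\begin{para}\label{thick}\emph{A thickening and its double.}
Since $r-1>2(k-1)$, there is an $\eta$-manifold $N_0$ of dimension $r-1$, made of handles of index $\leq k-1$,
whose map to $Y$ is a homotopy equivalence \cite[Chapter~1]{W2}. We fix one (any choice will do) and put
\[
N=N_0\times I,\qquad M_0=\partial(N\times I).
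\]
Then $M_0$ is a closed $\eta$-manifold of dimension $r$ with fundamental group $\pi$, and it contains
$N=N\times\{0\}$. Let $\gamma\colon Y\to\operatorname{int}N$ be a homotopy inverse of $N\to Y$, covered by a
homotopy inverse $\eta\to\nu_N$ of the given bundle map.
\end{para}

\subsection{The homomorphism $\Theta$}

Let $(W,g)$ be a closed $\eta$-manifold of dimension $r$. The map
\[
f_W=\id\amalg\gamma g\colon\ M_0\amalg W\longrightarrow M_0
\]
is covered by a map of stable normal bundles. It has degree one, since $H_r(Y;\Z^\omega)=0$. Define
\[
\Theta(W)=\sigma(f_W)\in L^h_r(\pi,\omega).
\]
When $Y$ is a point and $r\equiv2\pmod4$, this is the Kervaire invariant of the framed manifold $W$.

\begin{Lemma}
$\Theta$ induces a homomorphism $\Omega_r(Y,\eta)\to L^h_r(\pi,\omega)$.
\end{Lemma}

\begin{proof}
A bordism from $W$ to $W'$, together with $M_0\times I$, is a normal bordism from $f_W$ to $f_{W'}$. If
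$W=W_1\amalg W_2$, deform $f_W$ so that $W_1$ maps into the interior of $N_0\times[0,\frac13]$ and $W_2$ into
that of $N_0\times[\frac23,1]$. The normal map is then the identity over the complement of these two disjoint
submanifolds. Its obstruction is therefore the sum of the obstructions over each of them, relative to the
boundary. These are $\Theta(W_1)$ and $\Theta(W_2)$.
\end{proof}

Both directions of the realization theorem will come from the next formula.

\begin{Proposition}\label{formula}
Let $X$ be a finite cohomology $k$-antisimple Poincar\'e complex of dimension $r$, and let $q\colon X\to Y$
induce an isomorphism on $\pi_1$. Let $f\colon V\to X$ be a degree one normal map from a closed manifold,
covered by a bundle map $\nu_V\to q^*\eta$. Regard $V$ as an $\eta$-manifold through $qf$. Then
\[
\Theta(V)=\sigma(f)+\delta(w_k(X)).
\]
\end{Proposition}

\begin{proof}
The bundle $q^*\eta$, with the image of the Pontryagin--Thom class of $V$, is a Spivak normal structure on $X$.
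For this structure, $f_V$ is a composite of degree one normal maps
\[
M_0\amalg V\xrightarrow{\ \id\amalg f\ }M_0\amalg X\xrightarrow{\ h\ }M_0,\qquad h=\id\amalg\gamma q.
\]
By \eqref{comp}, $\Theta(V)=\sigma(f)+\sigma(h)$. The chain map
$h_*\colon C(\tilde M_0)\oplus C(\tilde X)\to C(\tilde M_0)$ is the identity on the first summand. Its homotopy
fibre is therefore equivalent to $C(\tilde X)$, and the quadratic kernel of $h$ is a quadratic Poincar\'e
structure on $C(\tilde X)$. Whatever this structure is, Lemmas~\ref{split} and~\ref{gap}(b) give
$\sigma(h)=\delta(w_k(X))$.
\end{proof}

\subsection{Realization in a bordism class}

We first construct the Poincar\'e complexes on which surgery will be done. Part (a) below is essentially
contained in \cite[Proposition~3.25]{Ha}. We give a construction that also yields (b) and (c). Part (c) is needed
only in Section~\ref{Sunref}.

\begin{Proposition}\label{model}
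Let $\cP\in\tilde K_0(\Lambda)$ be $r$-self-dual. There are a space $X$, homotopy equivalent to a finite
Poincar\'e complex of dimension $r$, and a $(k-1)$-connected map $q\colon X\to Y$ with the following properties.
\begin{itemize}
\item[(a)] $X$ is cohomology $k$-antisimple and $w_k(X)=\cP$.
\item[(b)] There is a degree one normal map $f\colon V\to X$, covered by $\nu_V\to q^*\eta$, such that $V$
represents $0$ in $\Omega_r(Y,\eta)$.
\item[(c)] $V$ contains $N$, and the collapse map $V\to N/\partial N$ equals $c\circ f$ for some map
$c\colon X\to N/\partial N$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $e$ be a projector of $F=\Lambda^m$ whose image $Q$ satisfies $(-1)^{k-1}[Q]=\cP$. Let $D$ be the direct sum
of $C(\tilde Y)$ and of $Q$ placed in degree $k-1$. It is a low complex with $[D]=\cP$.

\smallskip\noindent\emph{Step 1: a finite complex.}
Identify $\Z\pi_1(Y\times S^1)$ with $\Lambda[t^{\pm1}]$. Wedge $m$ spheres $S^{k-1}$ onto $Y\times S^1$. As
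$k\geq3$, they generate a free summand $F[t^{\pm1}]$ of $\pi_{k-1}$. Attach $m$ cells of dimension $k$ along
the images of its basis under $1-te$, and call the result $Z$. The map collapsing the spheres extends to a
retraction $Z\to Y\times S^1$, which is $(k-1)$-connected. The map $1-te$ is the identity on
$(\ker e)[t^{\pm1}]$ and is $1-t$ on $Q[t^{\pm1}]$. Hence
\begin{equation}\label{cone}
C(\tilde Z)\simeq\operatorname{Cone}\big(1-t\colon D[t^{\pm1}]\to D[t^{\pm1}]\big).
\end{equation}

\smallskip\noindent\emph{Step 2: thickening.}
The map $N\times S^1\simeq Y\times S^1\subset Z$ is normal for the pullback of $\eta$ to $Z$. Perform surgery
in the interior of $N\times S^1$ on the cells of $Z$ outside $Y\times S^1$. This is below the middle dimension,
since $2(k-1)<r+1$ \cite[Chapter~1]{W2}. The trace is an $\eta$-manifold $A\simeq Z$ of dimension $r+2$,
obtained from $N\times S^1\times I$ by attaching handles of index $k-1$ and $k$ to $N\times S^1\times\{1\}$.

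The retraction gives a map $(q,p)\colon A\to Y\times S^1$. We may take $p$ smooth, and equal to the projection
on $N\times S^1\times\{0\}\subset\partial A$. Since $A$ is made of handles of index $\leq k$, the pair
$(A,\partial A)$ is $(r+1-k)$-connected. Let $X$ be the infinite cyclic cover of $\partial A$ defined by $p$.
The induced map $q\colon X\to Y$ is $(k-1)$-connected.

\smallskip\noindent\emph{Step 3: proof of (a).}
By \eqref{cone}, $C(\tilde A)$ is equivalent to $D$ as a complex of $\Lambda$-modules. By Poincar\'e duality in
$A$, the complex $C(\tilde A,\partial\tilde A)$ is equivalent to the cone of $1-t^{-1}$ on
$D^{r+1-*}[t^{\pm1}]$, and hence to $D^{r+1-*}$ over $\Lambda$. Every chain map $D\to D^{r+1-*}$ is zero for
degree reasons. As $\tilde X=\partial\tilde A$, we obtain
\[
C(\tilde X)\simeq D\oplus D^{r-*}.
\]
The class of this complex is $\cP+(-1)^r\cP^*=0$. Since $\pi$ is finitely presented, $X$ is homotopy equivalent
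to a finite complex \cite{W1}. In a fibration of homotopy finite spaces whose total space is a Poincar\'e
complex, the fibre and base are Poincar\'e complexes and the dimensions add \cite{Go}. Applied to
$X\to\partial A\to S^1$, this shows that $X$ is a Poincar\'e complex of dimension $r$. Lemma~\ref{split} now
gives (a).

\smallskip\noindent\emph{Step 4: proof of (b) and (c).}
Let $z$ be a regular value of both $p$ and $p|_{\partial A}$, and put $V=p^{-1}(z)\cap\partial A$. This
$\eta$-manifold bounds $p^{-1}(z)$. A lift of $z$ to $\R$ determines an embedding $f\colon V\to X$ with trivial
normal bundle, so $f$ is covered by $\nu_V\to q^*\eta$.

In the open manifold $X$, take a path from a point $x$ to $tx$. Its translates form a proper line whose
intersection number with $V$ is $\pm1$. Intersection with this line is thus a homomorphism
$H_r(X;\Z^\omega)\to\Z$ sending $f_*[V]$ to $\pm1$. For a connected Poincar\'e complex of dimension $r$, the group
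$H_r(X;\Z^\omega)$ is infinite cyclic if $\omega$ is the orientation character, and is zero otherwise. So
$f_*[V]$ is a fundamental class of $X$, which proves (b).

Finally, the preimage in $X$ of $N\times S^1\times\{0\}$ is $N\times\R$, and it meets $V$ in a single slice $N$.
Define $c$ to be the projection on $N\times\R$ and the base point elsewhere.
\end{proof}

We can now solve Hausmann's problem.

\begin{Theorem}\label{main}
Let $r\geq2k\geq6$, and let $\eta$ be a stable vector bundle over a finite connected complex $Y$ of dimension
$\leq k-1$. For $\cP\in\tilde K_0(\Z\pi)$ and $\beta\in\Omega_r(Y,\eta)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\beta$ is represented by a referred closed manifold $M$ which is cohomology $k$-antisimple, with
$w_k(M)=\cP$.
\item[(b)] $\cP$ is $r$-self-dual and $\delta(\cP)=\Theta(\beta)$.
\end{itemize}
In particular, $\cP$ is the antisimple obstruction of some $(Y,\eta)$-referred closed $r$-manifold if and only if
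$\cP$ is $r$-self-dual and $\delta(\cP)\in\im\Theta$.
\end{Theorem}

\begin{proof}
Assume (a). Then $\cP$ is $r$-self-dual by Lemmas~\ref{split} and~\ref{gap}(a). Proposition~\ref{formula},
applied to the identity map of $M$, gives $\Theta(\beta)=\delta(\cP)$.

Assume (b). Take $X$, $q$ and $f\colon V\to X$ from Proposition~\ref{model}, and let $(W,g)$ represent $\beta$.
Choose a homotopy section $s\colon Y\to X$ of $q$. A homotopy $qs\simeq\id$ provides a bundle map
$\eta\to q^*\eta$ over $s$. Thus
\[
f'=f\amalg sg\colon\ V\amalg W\longrightarrow X
\]
is a normal map. It has degree one because $sg$ factors through $Y$. Its source, viewed as an $\eta$-manifold
through $qf'$, represents $0+\beta$. By Proposition~\ref{formula},
\[
\sigma(f')=\Theta(\beta)-\delta(\cP)=0.
\]
So $f'$ is normally bordant to a homotopy equivalence $M\to X$. Composing with $q$ makes $M$ a referred
$\eta$-manifold in the class $\beta$. Like $X$, it is cohomology $k$-antisimple with obstruction $\cP$.
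\end{proof}

Together with the exact sequence of \ref{ranicki}, this gives the following.

\begin{Corollary}
A class $\beta\in\Omega_r(Y,\eta)$ contains a referred cohomology $k$-antisimple manifold if and only if
$\Theta(\beta)$ maps to zero in $L^p_r(\pi,\omega)$. It contains one with $w_k=0$ if and only if
$\Theta(\beta)=0$. \qed
\end{Corollary}

\section{Manifolds without a reference map}\label{Sunref}

A cohomology antisimple manifold need not retract onto a low-dimensional complex, and its normal bundle need not
be induced from one. In this section we assume neither. Manifolds are topological and oriented, so $\omega$ is
trivial and is omitted.

\subsection{Preliminaries}

\begin{para}\label{assembly}\emph{Assembly.}
Let $\LL_\bullet$ and $\LL^\bullet$ be the $4$-periodic quadratic and symmetric $L$-spectra of $\Z$. Choose a
model of $B\pi$ with finite $2$-skeleton. Let $\cA_r(\pi)$ be the image of the assembly map
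$H_r(B\pi;\LL_\bullet)\to L^h_r(\pi)$, and let $\cA^d_r(\pi)$ be the image of its restriction to the
$d$-skeleton. Then $\cA_r(\pi)=\bigcup_d\cA^d_r(\pi)$, and these groups depend only on $r$ modulo $4$.

For a compact oriented $r$-manifold $N$, the normal invariants relative to the boundary are
$[N/\partial N,G/\Top]\approx H_r(N;\LL_\bullet\langle1\rangle)$, and the surgery obstruction is given by
assembly \cite[\S\S17--18]{R3}. For $N$ as in \ref{thick}, we have $\dim Y<r$, so this becomes
\begin{equation}\label{normal}
[N/\partial N,G/\Top]\approx H_r(Y;\LL_\bullet).
\end{equation}
\end{para}

\begin{para}\label{visible}\emph{Visible $L$-theory.}
Let $P$ be a free resolution of $\Z$ over $\Lambda$, and let $\mathcal W$ be the standard free resolution of
$\Z$ over $\Z[\Z_2]$. For a projective complex $C$, put
\[
\cF(C)=\Hom_{\Z[\Z_2]}(\mathcal W,\,C\otimes_\Z C),\qquad VQ^r(C)=H_r\big(P\otimes_\Lambda\cF(C)\big),
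\]
where $\pi$ acts diagonally. Using $VQ^r$ in place of Ranicki's $Q^r$, Weiss \cite{Ws} defines the cobordism group
$VL^r(\Lambda)$ of finite free visible Poincar\'e complexes. It receives a symmetrization map from $L^h_r(\pi)$.
We need two facts.
\begin{itemize}
\item[(V1)] The quadratic and visible assembly maps form a homotopy cartesian square with the symmetrization
maps \cite{Ws}. Thus the sequence
\[
H_r(B\pi;\LL_\bullet)\to H_r(B\pi;\LL^\bullet)\oplus L^h_r(\pi)\to VL^r(\Lambda)
\]
is exact.
\item[(V2)] Let $M$ be a closed oriented $r$-manifold with fundamental group $\pi$, and let $C=C(\tilde M)$.
The diagonal approximation is a $\Lambda$-chain map $\Delta\colon C\to\cF(C)$. It sends
$[M]\in H_r(P\otimes_\Lambda C)$ to a visible Poincar\'e structure $\varphi$ on $C$. The class of $(C,\varphi)$ in
$VL^r(\Lambda)$ is the assembly of an element of $H_r(B\pi;\LL^\bullet)$, namely the image of the
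$\LL^\bullet$-orientation of $M$ \cite[\S\S9,~16]{R3}.
\end{itemize}
\end{para}

\subsection{Realization and the assembly map}

\begin{Lemma}\label{vanish}
In the situation of {\rm(V2)}, suppose that $C$ has a splitting $D\oplus E$. If $r\geq3k-2$, or if $\pi$ has no
element of order $2$, then the projection $C\to D$ sends $\varphi$ to $0\in VQ^r(D)$.
\end{Lemma}

\begin{proof}
Replace $C$ by $D\oplus E$. Since $H_r(P\otimes_\Lambda D)=H_r(\Z\otimes_\Lambda D)=0$, the class $[M]$ comes
from $H_r(P\otimes_\Lambda E)$. The complex $\cF(D)$ lies in degrees $\leq2k-2$, and $E$ lies in degrees
$\geq r-k+1$. If $r\geq3k-2$, the composite $E\to C\xrightarrow{\Delta}\cF(C)\to\cF(D)$ is therefore zero, which
proves the first case.

Suppose that $\pi$ has no element of order $2$. Then $\pi\times\Z_2$ acts freely on the complement of the
diagonal in $\pi\times\pi$. Hence each chain module of $D\otimes_\Z D$ is a direct summand of a
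$\Z[\pi\times\Z_2]$-module $\Lambda\otimes_\Z U$ induced from a $\Z[\Z_2]$-module $U$. For such a module,
\[
P\otimes_\Lambda\Hom_{\Z[\Z_2]}(\mathcal W,\Lambda\otimes_\Z U)=P\otimes_\Z\Hom_{\Z[\Z_2]}(\mathcal W,U),
\]
and replacing $P$ by $\Z$ does not change the homology. As $D\otimes_\Z D$ is bounded, it follows that
$VQ^r(D)=H_r(\Z\otimes_\Lambda\cF(D))$. This group is zero because $r>2k-2$.
\end{proof}

\begin{Theorem}\label{unref}
Let $\pi$ be a finitely presented group and let $r\geq2k\geq6$.
\begin{itemize}
\item[(a)] Suppose that $r\geq3k-2$, or that $\pi$ has no element of order $2$. If $M$ is a closed oriented
cohomology $k$-antisimple topological $r$-manifold with fundamental group $\pi$, then $w_k(M)$ is $r$-self-dual
and $\delta(w_k(M))\in\cA_r(\pi)$.
\item[(b)] If $\cP$ is $r$-self-dual and $\delta(\cP)\in\cA_r^{k-1}(\pi)$, then $\cP=w_k(M)$ for such a
manifold $M$. If $r\geq7$, one may take $M$ to be a PL manifold.
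\end{itemize}
\end{Theorem}

\begin{proof}
(a) Write $C=C(\tilde M)\simeq D\oplus E$ and $\cP=[D]=w_k(M)$. This class is $r$-self-dual by
Lemma~\ref{gap}(a). By Lemma~\ref{vanish}, $\varphi$ extends to a visible structure on the pair $C\to D$. The
duality map of this pair is, up to sign and suspension, the equivalence $D^{r-*}\to E$ of Lemma~\ref{gap}(a). So
the pair is Poincar\'e.

Choose a low complex $D'$, in non-negative degrees, with $[D']=-\cP$. Give $C'=D'\oplus D'^{\,r-*}$ the
hyperbolic quadratic structure $\psi'$, defined by the canonical cycle of $D'\otimes_\Lambda D'^{\,r-*}$. Then
$[C']=0$, and $(C',\psi')$ represents $-\delta(\cP)$ by Lemma~\ref{gap}(b). The projection $C'\to D'$ kills
$\psi'$ and is again a Poincar\'e pair.

After symmetrizing $\psi'$, we thus have a visible Poincar\'e pair $C\oplus C'\to D\oplus D'$. It is equivalent
to a free pair, since $[D\oplus D']=0$. Hence the image of $\delta(\cP)$ in $VL^r(\Lambda)$ is the class of
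$(C,\varphi)$. By (V2) and (V1), $\delta(\cP)\in\cA_r(\pi)$.

(b) The element $\delta(\cP)$ is assembled from a finite subcomplex $Y$ of the $(k-1)$-skeleton of $B\pi$. We may
assume that $Y$ contains the $2$-skeleton. Take $\eta$ trivial. By \eqref{normal}, there is a map
$x\colon N/\partial N\to G/\Top$ whose normal map $N'\to N$, a homeomorphism on the boundary, has obstruction
$\delta(\cP)$. The target bundle of this normal map is $\nu_N\oplus\xi$, where $\xi$ is a fibre homotopy
trivialized bundle over $N/\partial N$.

Take $X$, $f\colon V\to X$ and $c$ from Proposition~\ref{model}. Since $V$ bounds, Proposition~\ref{formula}
gives $\sigma(f)=-\delta(\cP)$. Let $V'$ be obtained from $V$ by replacing $N$ with $N'$. By
Proposition~\ref{model}(c), the bundle $\xi$ and its trivialization extend over $X$. So the composite
$V'\to V\to X$ is a degree one normal map with target bundle $q^*\eta\oplus c^*\xi$. By \eqref{comp}, its
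obstruction is $\delta(\cP)+\sigma(f)=0$. Surgery produces a closed manifold $M\simeq X$, as required.

The obstruction to lifting $x$ to $G/PL$ lies in $H^4(N,\partial N;\Z_2)\approx H_{r-4}(Y;\Z_2)$. If $r\geq7$,
then $r-4\geq k$ and this group is zero. The whole construction can then be made in the PL category.
\end{proof}

Since $\cA_r(\pi)$ is the union of the groups $\cA^d_r(\pi)$, we get an exact criterion when $k$ is allowed to
vary.

\begin{Corollary}
Fix $\pi$ and an integer $n$. A class $\cP\in\tilde K_0(\Z\pi)$ equals $w_k(M)$ for some $k\geq 3$ and some closed
oriented cohomology $k$-antisimple topological (or PL) manifold $M$ with fundamental group $\pi$, of dimension
$r\geq3k-2$ with $r\equiv n\pmod 4$, if and only if $\cP$ is $n$-self-dual and $\delta(\cP)\in\cA_n(\pi)$. \qed
\end{Corollary}

\section{Finite fundamental groups}\label{Sfin}

In this section $\pi$ is finite and $\omega$ is trivial. Let $j\in\{1,2,3,4\}$ be defined by
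$j\equiv r-2\pmod4$.

\subsection{Preliminaries}

\begin{para}\label{ooze}\emph{Surgery obstructions of closed manifolds.}
Localized at $2$, the spectrum $\LL_\bullet$ splits into Eilenberg--MacLane spectra. The components of the
assembly map include natural homomorphisms $\kappa_i\colon H_i(\pi;\Z_2)\to L^h_{i+2}(\pi)$ \cite[\S1]{HMTW}.
Let $\cK=\sum\cK_{4i+2}\in H^*(G/\Top;\Z_2)$ be the Kervaire class. On $\pi_{4i+2}(G/\Top)$, the class
$\cK_{4i+2}$ is the Arf invariant.

Consider a degree one normal map to a closed oriented $r$-manifold $B$ with fundamental group $\pi$, and let
$x\colon B\to G/\Top$ be its normal invariant. Let $v$ be the total Wu class of $B$. Denote by
$\Arf_i\in H_i(\pi;\Z_2)$ the image of the degree $i$ part of $(v^2\smile x^*\cK)\frown[B]$. By
\cite[Theorem~A]{HMTW}, the surgery obstruction in $L^h_r(\pi)$ is, modulo the summand $L_r(1)$,
\begin{equation}\label{hmtw}
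\kappa_j(\Arf_j)\quad\text{if } j\leq3,\qquad\qquad
\kappa_4\Big(\sum_{i\geq0}s_i(\Arf_{2^{i+2}})\Big)\quad\text{if } j=4.
\end{equation}
Here $s_i$ is dual to the $i$-fold squaring map in cohomology. By naturality, the images of $\kappa_j$ and of
$\delta$ lie in the kernel of $L^h_r(\pi)\to L_r(1)$.

The map $\kappa_1$ is injective for $\pi=\Z_2$, and $\kappa_2$ is zero for cyclic $2$-groups
\cite[Theorem~A]{HU}. For $\pi=\Z_2\times\Z_4$, the map $\kappa_2$ is not zero. This is the example of Morgan and
Pardon; see \cite[Theorem~4.6]{MR} and \cite[Theorem~A]{HU}.
\end{para}

\begin{para}\label{kervaire}\emph{The Kervaire invariant.}
Closed framed $n$-manifolds of Kervaire invariant one exist exactly for $n=2,6,14,30,62,126$. Non-existence in
other dimensions is due to Browder \cite{Br} and to Hill, Hopkins and Ravenel \cite{HHR}. Existence is classical
for $n\leq14$, and follows from \cite{MT}, \cite{BJM} and \cite{LWX} in the last three dimensions.
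\end{para}

\subsection{The obstructions which occur}

\begin{Proposition}\label{finite}
Let $\pi$ be finite. Suppose that $k>j$ (for instance $k\geq5$) and $r\geq3k-2$. Then $\cP$ is the obstruction of a
closed oriented cohomology $k$-antisimple topological (or PL) $r$-manifold with fundamental group $\pi$ if and only
if $\cP$ is $r$-self-dual and $\delta(\cP)\in\im\kappa_j$.
\end{Proposition}

\begin{proof}
An element of $\cA_r(\pi)$ is assembled from a finite subcomplex of $B\pi$. By periodicity and \eqref{normal}, it
is the obstruction of a normal map to the double of a thickening of large dimension $r+4m$. So \eqref{hmtw} gives
\begin{equation}\label{upper}
\cA_r(\pi)\subset L_r(1)\oplus\im\kappa_j .
\end{equation}
On the other hand, every class of $H_j(\pi;\Z_2)$ comes from the $j$-skeleton, so
$\im\kappa_j\subset\cA^{k-1}_r(\pi)$. Now apply Theorem~\ref{unref}, noting that $r\geq7$.
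\end{proof}

For smooth referred manifolds, the answer is not periodic in $r$.

\begin{Theorem}\label{five}
Let $k=3$. Let $Y$ be a finite connected $2$-complex with finite fundamental group $\pi$, and let $\eta$ be
orientable. Let $\cP\in\tilde K_0(\Z\pi)$ be $r$-self-dual, where $r\geq6$.
\begin{itemize}
\item[(a)] Suppose that $r\notin\{8,16,32,64,128\}$. Then $\cP$ is the antisimple obstruction of a
$(Y,\eta)$-referred closed $r$-manifold if and only if $\delta(\cP)=0$.
\item[(b)] Suppose that $r\in\{8,16,32,64,128\}$, that $\pi$ is an abelian $2$-group and that $\eta$ is trivial.
Then $\cP$ is such an obstruction if and only if $\delta(\cP)\in\im\kappa_2$. Moreover
$\im\kappa_2\subset\im\delta$. In particular, for $\pi=\Z_2\times\Z_4$ there is a referred cohomology
$3$-antisimple $r$-manifold $M$ with $\delta(w_3(M))\neq0$.
\end{itemize}
\end{Theorem}

\begin{proof}
We apply \eqref{hmtw} to $f_W\colon M_0\amalg W\to M_0$. This normal map is the identity outside $N$, and its
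target bundle is the normal bundle of $M_0$. Its normal invariant therefore factors as
\[
x\colon M_0\to N/\partial N\xrightarrow{\ y\ }G\to G/\Top .
\]
The space $N/\partial N$ is $(r-3)$-connected, so $x^*\cK$ is zero below degree $r-2$. Hence $\Arf_i=0$ for
$i\geq3$. When $4$ divides $r$, the class $\Arf_2$ is the image of $x^*\cK_{r-2}\frown[M_0]$.

(a) By Theorem~\ref{main}, we must show that $\delta(\cP)=\Theta(W)$ implies $\delta(\cP)=0$. For $j=3$ and $j=4$
this follows at once from \eqref{hmtw}.

For $j=1$, we have $\delta(\cP)=\kappa_1(\Arf_1)$. Any homomorphism $\pi\to\Z_2$ kills $\delta(\cP)$, because
$\tilde K_0(\Z[\Z_2])=0$. It then kills $\Arf_1$, because $\kappa_1$ is injective for $\Z_2$. These
homomorphisms detect $H_1(\pi;\Z_2)$, so $\Arf_1=0$.

For $j=2$, the Hurewicz theorem shows that the pullback of $\cK_{r-2}$ to $N/\partial N$ is detected by maps
$u\colon S^{r-2}\to N/\partial N$. Its value on $u$ is the Kervaire invariant of
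$yu\in\pi_{r-2}(G)=\pi^s_{r-2}$. This is zero by \ref{kervaire} and the hypothesis on $r$. So $\Arf_2=0$.

(b) We claim that $\im\Theta=\im\kappa_2$. A framed manifold has signature zero, so \eqref{hmtw} gives
$\Theta(W)=\kappa_2(\Arf_2)$. This proves one inclusion.

For the other, write $\pi$ as a product of cyclic groups. By the K\"unneth formula, $H_2(\pi;\Z_2)$ is spanned by
classes coming from the factors, on which $\kappa_2$ vanishes, and by classes $\tau_*[T^2]$ for maps
$\tau\colon T^2\to B\pi$. Each such $\tau$ lifts to $Y$, since $Y\to B\pi$ is $2$-connected. Deform $\gamma\tau$
to an embedding. Its normal bundle is stably trivial of rank $r-2>2$, so the embedding extends to
$T^2\times D^{r-2}\subset\operatorname{int}N$. This gives $T^2$ a stable framing.

Let $K$ be a closed framed $(r-2)$-manifold of Kervaire invariant one. Put $W=T^2\times K$, with the product
framing, and map it to $Y$ through $\tau$. Then $f_W$ is the identity outside $T^2\times D^{r-2}$. Over that
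submanifold it is the product of $T^2$ with the normal map $D^{r-2}\amalg K\to D^{r-2}$, which has Arf invariant
one. Thus $x^*\cK_{r-2}$ is Poincar\'e dual to the torus, and $\Theta(W)=\kappa_2(\tau_*[T^2])$. As $\Theta$ is a
homomorphism, the claim follows.

The claim and Theorem~\ref{main} give the first assertion of (b). For a finite $2$-group, $L^p_0(\pi)$ is torsion
free \cite[Theorem~A]{HM}. So $\im\kappa_2$ maps to zero in $L^p_r(\pi)$, and it lies in $\im\delta$ by
\ref{ranicki}. For $\pi=\Z_2\times\Z_4$ it is not zero, by \ref{ooze}.
\end{proof}

\subsection{Examples}

\begin{para}\emph{The group $\Z_2\times\Z_4$.}
Let $r\geq8$ be divisible by $4$. Choose an $r$-self-dual class $\cP$ with $0\neq\delta(\cP)\in\im\kappa_2$; the
same class serves for all such $r$. By Proposition~\ref{finite}, $\cP$ is the obstruction $w_3$ of a closed PL
$r$-manifold in every one of these dimensions. By Theorem~\ref{five}, it is the obstruction of a smooth orientable
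$r$-manifold referred to a $2$-complex exactly when $r=8,16,32,64$ or $128$. In these five dimensions,
Theorem~\ref{main} applies to the same bordism class for every $k$ with $3\leq k\leq r/2$. So the converse of
\cite[Theorem~3.27]{Ha} fails for all these $k$. For $r=8$, the examples are obtained by framed surgery on
$T^2\times S^3\times S^3$.
\end{para}

\begin{para}\emph{Groups of odd order.}
Let $\pi$ have odd order, and let $r\geq2k\geq6$ be arbitrary. Every manifold with fundamental group $\pi$ is
orientable, and $H_j(\pi;\Z_2)=0$. By Theorem~\ref{unref}(a) and \eqref{upper}, every closed cohomology
$k$-antisimple manifold with this group has $\delta(w_k)=0$. Together with Theorem~\ref{main}, this shows that
the obstructions which occur are exactly the $r$-self-dual classes with $\delta(\cP)=0$. The answer is the same in
the smooth, PL and topological categories.

For such $\pi$, the groups $L^h_n(\pi)$ and $L^p_n(\pi)$ vanish for $n$ odd (\cite{Bak}; see \cite{HT}). By
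\ref{ranicki}, the obstructions which occur are therefore all the classes $\cP=\cP^*$ when $r$ is odd, and only
the classes $\mathcal Q-\mathcal Q^*$ when $r$ is even.

For instance, $\tilde K_0(\Z[\Z_{29}])$ is the class group of the $29$-th cyclotomic field \cite{Rim}, which is
$(\Z_2)^3$. The involution is trivial, since the real subfield has class number one \cite{Was}. By
Proposition~\ref{model}, all eight classes occur for finite Poincar\'e complexes in every dimension $r\geq2k$.
For closed manifolds with fundamental group $\Z_{29}$, all eight occur when $r$ is odd, and only $0$ occurs when
$r$ is even.
\end{para}

\end{document}
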